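\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\La}{\varLambda}
\newcommand{\rc}{r_{cov}}
\newcommand{\rp}{r_{pack}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Linear repetitivity and positivity of weights]
{Linear repetitivity and positivity of weights for Delone sets: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besbes, Boshernitzan and Lenz characterized both the subadditive ergodic
theorem and linear repetitivity of Delone sets by positivity of weights.
We give a short self-contained proof of their two theorems. Its main step
concerns the distance to the nearest occurrence of a pattern. This step also
shows that positivity of quasiweights implies linear repetitivity with no
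assumption on the shape of return patterns.
\end{abstract}

\maketitle

\section{Introduction}

Delone sets are the usual mathematical models of quasicrystals, and one
measure of their order is how quickly their finite patterns recur. A set is
linearly repetitive if each pattern of radius $R\ge1$ occurs within distance
$O(R)$ of each point of space. This notion is due to Lagarias/Pleasants
\cite{LP}; its counterpart for subshifts was studied by Durand \cite{Du}.

Linear repetitivity (LR) yields a subadditive ergodic theorem (SET), by work
of Damanik/Lenz \cite{DL}. For minimal subshifts, Lenz \cite{Len} showed that
(SET) is equivalent to a lower bound (PQ) on the density of disjoint copies
of a pattern. Besbes, Boshernitzan and Lenz \cite{BBL} extended this to
repetitive Delone sets. For non-periodic sets they also proved that (LR) is
equivalent to (PQ), or to its weaker variant (PW), together with a bound (U)
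on the distortion of Voronoi cells. Two questions suggest themselves:

\smallskip

Q1: Do the two theorems of \cite{BBL} have a common proof?

\smallskip

Q2: Is (U) needed once (PQ) is assumed?

\smallskip

The answers are yes and no, respectively. For every Delone set we prove
\[
\text{(LR)}\Longrightarrow\text{(SET)}\Longrightarrow\text{(PQ)}
\Longrightarrow\text{(LR)}.
\]
The last implication is the new one. Suppose that some point lies at distance
$s$ from the occurrences of a pattern of radius at most $s$. This can be read
off from a pattern of radius $3s$. By (PQ), the points whose distance from
the occurrences lies between $s/2$ and $3s/2$ then fill a fixed proportion of
space. These layers are disjoint for $s=R,3R,9R,\dots$, so their number is
bounded, which is (LR). The same argument works under (PW) and (U).

The layer argument replaces the main lemma of \cite{BBL}, with its shells of
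unit width and its estimate of a harmonic sum. Since it closes the cycle, the
implications (LR)$\Rightarrow$(PQ) and (PQ)$\Rightarrow$(SET) need no proofs
of their own. (For the latter, \cite{BBL} refers to an adaptation of
\cite{Len}.) In (SET)$\Rightarrow$(PQ), summing over small cubes replaces
the inductive construction of a lacunary subsequence. Finite local complexity
is never used.

Several ideas below are borrowed. Adding up disjoint contributions from many
scales is the idea of \cite{BBL}, who credit it to Boshernitzan's proof that
(PW) and (LR) are equivalent for subshifts. They also report related
unpublished work of Monteil. Proposition~\ref{lr-set} is a condensed form of
the argument in \cite{DL}, which builds on \cite{GH}. The test function in
Proposition~\ref{set-pq} is a variant of those in \cite{Len,BBL}.
Proposition~\ref{lr-u} is Solomyak's repulsion argument
\cite[Lemma~2.4]{Sol}. We prove all of these in full. The equivalence of (LR)
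and (SET) is known for cut and project sets with cubical \cite{HKW} and
polytopal \cite{Wal} windows. We are not aware of an earlier proof for
general Delone sets.

\section{Notation and results}\label{notation}

We use the terminology of \cite{BBL}. On $\R^N$ we write $\|\cdot\|$ for the
Euclidean norm, $\varrho$ for the distance and $|\cdot|$ for Lebesgue
measure. The balls $B_R(p)$ are closed, and $B_R:=B_R(0)$. For
$L\subset\R^N$ put
\[
\rp(L):=\tfrac12\inf_{x,y\in L,\ x\ne y}\|x-y\|,\qquad
\rc(L):=\sup_{p\in\R^N}\varrho(p,L).
\]
Throughout, $\La$ is a \emph{Delone set}, that is, $\rp(\La)>0$ and
$\rc(\La)<\infty$. It is \emph{non-periodic} if $\La-v\neq\La$ for every
$v\ne0$.

A \emph{ball pattern} is a pair $P=(x,R)$ with center $x\in\La$ and radius
$r(P)=R>0$. Its \emph{locater set} is
\[
L_P:=\{y\in\R^N:(\La-y)\cap B_R=(\La-x)\cap B_R\}.
\]
We have $x\in L_P\subset\La$, and $L_{(x,R)}$ shrinks as $R$ grows. The set
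$\La$ is \emph{repetitive} if $\rc(L_P)<\infty$ for all $P$, and
\emph{linearly repetitive} if
\begin{equation}
\sup_{r(P)\ge1}\frac{\rc(L_P)}{r(P)}<\infty.\tag{LR}
\end{equation}
Since $L_{(x,R)}\supset L_{(x,1)}$ for $R<1$, condition (LR) provides a
$K\ge1$ with
\begin{equation}\label{K}
\rc(L_P)\le K\,r(P)\quad\text{whenever }r(P)\ge\min\{1,\rp(\La)\}.
\end{equation}

A \emph{box} is a product of $N$ bounded intervals of positive length, with
or without their endpoints. The letter $C$ always denotes a cube, that is, a
box with equal sides. The \emph{copies} of $P$ are the balls $B_{r(P)}(y)$
with $y\in L_P$. For a bounded set $Q$, let $\sharp_PQ$ be the number of
copies of $P$ contained in $Q$, and let $\sharp'_PQ$ be the largest number of
pairwise disjoint ones. Put
\[
\nu(P):=\liminf_{|C|\to\infty}\frac{\sharp_PC\cdot|B_{r(P)}|}{|C|},\qquad
\nu'(P):=\liminf_{|C|\to\infty}\frac{\sharp'_PC\cdot|B_{r(P)}|}{|C|}.
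\]
\emph{Positivity of weights} and \emph{positivity of quasiweights} are the
conditions
\begin{align}
w&:=\inf_{r(P)\ge1}\nu(P)>0,\tag{PW}\\
w'&:=\inf_{r(P)\ge1}\nu'(P)>0.\tag{PQ}
\end{align}

A real valued function $F$ on the bounded subsets of $\R^N$ is
\emph{subadditive} if $F(Q_1\cup Q_2)\le F(Q_1)+F(Q_2)$ for disjoint
$Q_1,Q_2$. It is \emph{invariant} if $t+(Q\cap\La)=(t+Q)\cap\La$ implies
$F(t+Q)=F(Q)$. We call $F$ \emph{admissible} if it has both properties and
\[
\beta(s):=\sup\Big\{\frac{F(Q)}{|Q|}:
Q\text{ is a box with all sides}\ge s\Big\}
\]
is finite for some $s>0$. The \emph{subadditive ergodic theorem} is the
statement
\begin{equation}
\lim_{|C|\to\infty}\frac{F(C)}{|C|}\ \text{ exists in $[-\infty,\infty)$
for every admissible }F.\tag{SET}
\end{equation}

\begin{theorem}\label{thm1}
For every Delone set, {\rm(SET)}, {\rm(PQ)} and {\rm(LR)} are equivalent.
\end{theorem}

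Theorem 1 of \cite{BBL} is the equivalence of (SET) and (PQ) for repetitive
sets.

\begin{remark}
No bound on $F$ is written in the definition of (SET) in \cite{BBL}, but one
must be understood, since otherwise no Delone set would satisfy (SET).
To see this, let $m$ be a finitely additive translation invariant extension
of Lebesgue measure to all bounded sets, which exists because $\R^N$ is
abelian \cite[Ch.~10]{Wag}. Let $\varphi\colon\R\to\R$ be $\mathbb Q$-linear
with $\varphi(1)=0$ and $\varphi(\sqrt2)=\sqrt2$. Then $F=\varphi\circ m$ is
additive and invariant, while $F(C)/|C|$ equals $0$ for $|C|\in\N$ and $1$
for $|C|\in\sqrt2\,\N$.

Our bound is weaker than the requirement $|F(Q)|\le d\,|Q|$ on boxes made in
\cite{DL}. If (SET) is defined with that requirement, all limits are finite.
Theorem~\ref{thm1} and its proof then remain valid, because the test
functions of Proposition~\ref{set-pq} meet it with $d=1$.
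\end{remark}

Finally, the \emph{Voronoi cell} of a point $x$ in a Delone set $L$ is
\[
V_x(L):=\{p\in\R^N:\|p-x\|=\varrho(p,L)\}.
\]
Its inner radius $r_{in}$ and outer radius $r_{out}$ are the radii of the
largest ball about $x$ inside the cell and of the smallest ball about $x$
containing it. Thus
\begin{equation}\label{vor}
\begin{aligned}
r_{in}(V_x(L))&=\tfrac12\varrho(x,L\setminus\{x\})\ge\rp(L),\\
r_{out}(V_x(L))&\le\rc(L).
\end{aligned}
\end{equation}
The set $\La$ has \emph{uniformity of return words} if it is repetitive and
\begin{equation}
\sup_{P}\ \sup_{x\in L_P}\
\frac{r_{out}(V_x(L_P))}{r_{in}(V_x(L_P))}<\infty.\tag{U}
\end{equation}
The following is Theorem 2 of \cite{BBL}.

\begin{theorem}\label{thm2}
For a non-periodic Delone set, these conditions are equivalent:
\begin{itemize}
\item[(i)] {\rm(LR)};
\item[(ii)] {\rm(PQ)} and {\rm(U)};
\item[(iii)] {\rm(PW)} and {\rm(U)}.
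\end{itemize}
\end{theorem}

Section~\ref{sec-set} treats the two implications that involve (SET).
Section~\ref{sec-lr} contains the layer argument and completes both proofs.

\section{The subadditive ergodic theorem}\label{sec-set}

\begin{prop}\label{lr-set}
{\rm(LR)} implies {\rm(SET)}.
\end{prop}

\begin{proof}
Put $a:=\sqrt N+\rc(\La)$ and $M:=2(K+1)a+2$, with $K$ from \eqref{K}. Let
$F$ be admissible, let $C$ be a cube of side $s\ge1$ with $\beta(s)<\infty$,
and put
\[
\Delta:=\beta(s)-F(C)/|C|\ge0.
\]
Choose $x\in\La$ with $C\subset B_{as}(x)$.

Let $Q$ be a box with sides in $[Ms,2Ms]$. Some $y\in L_{(x,as)}$ lies within
$Kas$ of its center. The cube $C':=C+y-x$ then lies in $Q$ at distance at
least $s$ from the boundary, and $F(C')=F(C)$ by invariance. Cutting along
the faces of $C'$ partitions $Q$ into $3^N$ boxes with sides at least $s$,
one of which is $C'$. Hence
\[
F(Q)\le\beta(s)|Q|-\Delta|C|\le\big(\beta(s)-(2M)^{-N}\Delta\big)|Q|.
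\]
Every box with sides at least $Ms$ is a finite disjoint union of such boxes
$Q$. Therefore $\beta(Ms)\le\beta(s)-(2M)^{-N}\Delta$, that is,
\[
0\le\beta(s)-\frac{F(C)}{|C|}\le(2M)^N\big(\beta(s)-\beta(Ms)\big).
\]
The non-increasing function $\beta$ has a limit in $[-\infty,\infty)$ as
$s\to\infty$. By these inequalities $F(C)/|C|$ has the same limit. (If the
limit is $-\infty$, the first inequality suffices.)
\end{proof}

\begin{prop}\label{set-pq}
{\rm(SET)} implies {\rm(PQ)}.
\end{prop}

\begin{proof}
Suppose that (SET) holds and $w'=0$. Each copy of $(x,nR)$, $n\in\N$,
contains a copy of $(x,R)$, so $\nu'(x,nR)\le n^N\nu'(x,R)$. We can therefore
choose ball patterns $P_1,P_2,\dots$ with
\begin{equation}\label{small}
r(P_n)\ge n\qquad\text{and}\qquad\sum_{n\ge1}\nu'(P_n)<8^{-N}|B_1|.
\end{equation}
Put $G_n(Q):=\sharp'_{P_n}Q\cdot|B_{r(P_n)}|$. Let $G(Q)$ be the supremum of
the total volumes of families of disjoint balls in $Q$, each of which is a
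copy of some $P_n$. The functions $-G_n$ and $-G$ are subadditive, invariant
and non-positive, so (SET) applies to them.

The cube $C$ of side $3r(P_n)$ about the center of $P_n$ has
$G(C)/|C|\ge3^{-N}|B_1|$. The limit of $G(C)/|C|$ is thus at least
$3^{-N}|B_1|$, and we may fix $s$ such that $G(C)\ge4^{-N}|B_1|s^N$ for
\emph{every} cube $C$ of side $s$. Such a cube contains no copy of $P_n$ with
$n>s$, so $G(C)\le\sum_{n\le s}G_n(C)$.

A cube $C_k$ of side $2ks$ contains $k^N$ disjoint cubes of side $s$. Summing
over them gives
\[
\sum_{n\le s}G_n(C_k)\ge k^N4^{-N}|B_1|s^N=8^{-N}|B_1|\,|C_k|.
\]
By (SET), $G_n(C_k)/|C_k|\to\nu'(P_n)$ as $k\to\infty$. This contradicts
\eqref{small}.
\end{proof}

\section{Linearly repetitive Delone sets}\label{sec-lr}

We now come to the main step.

\begin{prop}\label{layers}
Suppose that $\La$ satisfies
\[
\text{\rm(a)\ \ (PQ)},\qquad\text{or}\qquad
\text{\rm(b)\ \ (PW) \it and \rm(U)}.
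\]
Then $\La$ satisfies {\rm(LR)}.
\end{prop}

\begin{proof}
In case (a) put $\sigma:=2$ and $\eta:=(3\sigma)^{-N}w'$. In case (b) let
$\sigma\ge2$ bound the supremum in (U) and put $\eta:=(3\sigma)^{-N}w$. Fix a
ball pattern $P$ of radius $R\ge1$, and write
\[
L:=L_P,\qquad\delta(p):=\varrho(p,L),\qquad
A_s:=\{p\in\R^N:s/2<\delta(p)<3s/2\}.
\]
We claim that
\begin{equation}\label{claim}
\liminf_{|C|\to\infty}\frac{|A_s\cap C|}{|C|}\ge\eta
\qquad\text{whenever }R\le s<\rc(L).
\end{equation}
This suffices. Indeed, with $k:=\lfloor1/\eta\rfloor$, the $k+1$ layers
$A_R,A_{3R},\dots,A_{3^kR}$ are disjoint, so they cannot all have lower
density at least $\eta$. Hence $\rc(L)\le3^{1/\eta}R$, which is (LR).

We prove \eqref{claim}. The function $\delta$ is continuous, vanishes on $L$
and has supremum greater than $s$, so it takes the value $s$. Thus there are
$x\in L$ and $u\in\R^N$ with $\delta(x+u)=\|u\|=s$. Let $P':=(x,3s)$ and
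$y\in L_{P'}$. Whether a point belongs to $L$ depends only on $\La$ within
distance $R\le s$ of that point, so
\[
(L-y)\cap B_{2s}=(L-x)\cap B_{2s}.
\]
Since $0\in B_s(u)\subset B_{2s}$, it follows that
\begin{equation}\label{transfer}
y\in L\quad\text{and}\quad\delta(y+u)=s\qquad\text{for all }y\in L_{P'}.
\end{equation}
Let $D_y$ be the open ball of radius $s/\sigma$ about $y+u$. As $\delta$ is
$1$-Lipschitz and $\sigma\ge2$, we have
\[
D_y\subset A_s\cap B_{3s}(y),\qquad|D_y|=(3\sigma)^{-N}|B_{3s}|.
\]

\emph{Case} (a). Disjoint copies of $P'$ contain disjoint balls $D_y$. So for
every cube $C$,
\[
|A_s\cap C|\ge(3\sigma)^{-N}\,\sharp'_{P'}C\cdot|B_{3s}|.
\]

\emph{Case} (b). By \eqref{transfer}, $y+u\in V_y(L)$. This cell therefore
has outer radius at least $s$, and so inner radius at least $s/\sigma$. By
\eqref{vor}, distinct points of $L_{P'}$ are at least $2s/\sigma$ apart.
Hence all the balls $D_y$ are disjoint, and
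\[
|A_s\cap C|\ge(3\sigma)^{-N}\,\sharp_{P'}C\cdot|B_{3s}|.
\]

In either case, dividing by $|C|$ and letting $|C|\to\infty$ gives
\eqref{claim}.
\end{proof}

Non-periodicity enters only in the next proposition.

\begin{prop}\label{lr-u}
If $\La$ is non-periodic, then {\rm(LR)} implies {\rm(U)}.
\end{prop}

\begin{proof}
Clearly $\La$ is repetitive. Let $P$ have radius $R>0$, and let $y$ and $y+v$
be distinct points of $L_P$. By non-periodicity, one of the inclusions
$\La\pm v\subset\La$ fails. After exchanging the two points if necessary, we
find $z\in\La$ with $z+v\notin\La$. By \eqref{K}, applied to the pattern
$(z,\|v\|)$, there is such a $z$ with $\|z-y\|\le K\|v\|$.

Now $z-y$ belongs to $\La-y$ but not to $\La-(y+v)$. These two sets agree on
$B_R$, so $R<K\|v\|$. Consequently $L_P\supset L_{(y,K\|v\|)}$, and \eqref{K}
gives $\rc(L_P)\le K^2\|v\|$. Taking the infimum over all pairs of points, we
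obtain $\rc(L_P)\le2K^2\rp(L_P)$. By \eqref{vor}, the supremum in (U) is at
most $2K^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Propositions~\ref{lr-set}, \ref{set-pq} and \ref{layers}(a) give the cycle
(LR) $\Rightarrow$ (SET) $\Rightarrow$ (PQ) $\Rightarrow$ (LR).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Theorem~\ref{thm1} and Proposition~\ref{lr-u} give (i) $\Rightarrow$ (ii).
The inequality $w'\le w$ gives (ii) $\Rightarrow$ (iii), and
Proposition~\ref{layers}(b) gives (iii) $\Rightarrow$ (i).
\end{proof}

\begin{remark}
In Proposition~\ref{layers}, condition (U) serves only to keep the balls
$D_y$ apart. For $N=1$ this is automatic with $\sigma=2$. Indeed, by
\eqref{transfer} no point of $L$ lies strictly between $y$ and $y+2u$, so the
points of $L_{P'}$ are at least $2s$ apart. On the line, (PW) alone therefore
implies (LR), which is the Delone version of Boshernitzan's theorem. Whether
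(PW) alone suffices for non-periodic sets when $N\ge2$ is a question from
\cite{BBL} (see also \cite[Section~6]{KW}) that we do not settle here.
\end{remark}

\end{document}
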